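\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coho}{\operatorname{coho}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\begin{document}
\title{Representability and duality over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every noetherian PI ring, and for every proper scheme over a commutative noetherian ring, we prove that the category of perfect complexes and the bounded derived category are dual via locally-finite cohomological functors. We deduce a $2$-categorical duality for triangle functors. This extends a theorem of Chen on finite dimensional algebras. For Noether algebras and proper schemes, it removes the strong generation hypothesis from Neeman's description of perfect complexes. We also construct a noetherian domain for which both dualities fail.
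\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a noetherian ring or a noetherian scheme. Denote by $\bD(X)$ the bounded derived category of finitely generated modules or of coherent sheaves, and by $\bP(X)$ its subcategory of perfect complexes. By the Hom pairing, an object of either category gives a cohomological functor on the other. One would like to know whether every cohomological functor with the obvious finiteness properties arises in this way.

For projective schemes over a field, results of this kind go back to \cite{BV, Rou, Ball}. For finite dimensional algebras, Chen \cite[Theorems 2.8 and 3.2]{Chen} gives a positive answer in both directions, and deduces a $2$-categorical duality between the triangle functors on the two sides.

The most general results that we know are due to Neeman \cite[Theorem 0.4]{Nee1}. Let $R$ be a commutative noetherian ring, and let $X$ be a proper $R$-scheme or a Noether $R$-algebra, that is, a module-finite one. His theorem represents the functors on $\bP(X)$ with no further assumption. To represent the functors on $\bD(X)$, it assumes that the unbounded derived category is built from one object of $\bD(X)$ using coproducts, summands, shifts and a bounded number of cones. This holds for proper schemes over excellent rings of finite Krull dimension by \cite{Aoki}, but it fails in general. The related theorems in \cite[Remark 8.13]{MR} and \cite{Ros} produce perfect complexes in the presence of a dualizing complex and of a regular alteration, respectively.

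Our first result shows that none of these assumptions is needed. For rings, even the base ring $R$ can be replaced by a polynomial identity. See Theorems \ref{thm:1} and \ref{thm:2} for the precise statements.

\vskip 5pt
\noindent {\bf Theorem A}. {\em Let $X$ be a noetherian PI ring, or a proper scheme over a commutative noetherian ring. Then the Hom pairing induces equivalences
$$\bD(X)\stackrel{\sim}\longrightarrow \coho(\bP(X)^\op) \quad \mbox{and} \quad \bP(X)^\op\stackrel{\sim}\longrightarrow \coho(\bD(X))$$
onto the categories of locally-finite cohomological functors. They give rise to a $2$-categorical duality between the admissible triangle functors on the categories $\bP(X)$ and those on the categories $\bD(X)$.}
\vskip 5pt

Between Noether $R$-algebras and proper $R$-schemes, all $R$-linear triangle functors are admissible. Chen's theorems are the case of algebras over a field. Between PI rings, admissibility is a finite generation condition, which is necessary for a dual functor to exist.

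The main new ingredient is a boundedness theorem, which needs neither properness nor linearity; see Theorem \ref{thm:bound}.

\vskip 5pt
\noindent {\bf Theorem B}. {\em Let $X$ be a left noetherian PI ring or a noetherian scheme, and let $E$ be a cohomological functor from $\bD(X)$ to abelian groups. Assume that for each object $M$ we have $E(\Sigma^nM)=0$ for $n\gg 0$. Then $E$ vanishes on $\bD(X)^{\leq -N}$ for some $N$.}
\vskip 5pt

It follows that a triangle functor from $\bD(X)$ to another bounded derived category is determined by its restriction to $\bP(X)$; see Proposition \ref{prop:res}. It also follows that the singularity category $\bD(X)/\bP(X)$ has no bounded $t$-structure unless it is zero; see Corollary \ref{cor:sing}. The latter is proved by Kostas \cite[Theorem C]{Kos} under a generation hypothesis, which covers quasi-excellent commutative rings of finite Krull dimension.

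Theorem A makes sense for an arbitrary noetherian ring, and one would hope that it holds in this generality. Our last result shows that it does not; see Theorem \ref{thm:3}.

\vskip 5pt
\noindent {\bf Theorem C}. {\em Over every field $k$, there are a left and right noetherian domain $A$, an extension field $\kappa$ of $k$, and a nonzero triangle functor $\bD(A)\rightarrow \bD(\kappa)$ which vanishes on $\bP(A)$. Consequently, Theorems A and B are false without the PI hypothesis.}
\vskip 5pt

The first equivalence in Theorem A is known for Noether algebras and proper schemes \cite{Nee1}, and is routine for noetherian rings. The new part is the second equivalence, on which the $2$-categorical duality depends. We do not decide whether Neeman's hypothesis can be removed for abstract approximable triangulated categories. For the comparison of autoequivalences, which is the application in \cite{Chen}, completion methods already work in great generality; see \cite{Kr20, Nee2}.

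Modules are left modules, and a noetherian ring is noetherian on both sides. A PI ring is a ring satisfying a monic polynomial identity; every Noether algebra is one. All functors are additive. Natural transformations between triangle functors commute with the connecting isomorphisms.

\section{Bounded functors and representability}

In this section, we prove Theorem B and then the two equivalences in Theorem~A.

\subsection{Approximation by perfect complexes}

Let $X$ be a left noetherian ring or a noetherian scheme. We view $\bD(X)$ inside the unbounded derived category of all modules, or inside $\bD_{\rm qc}(X)$. The following two facts are well known.

\begin{enumerate}
\item[(P1)] For each perfect complex $P$ there is an integer $m$ such that $\Hom(P, Z)=0$ for every complex $Z$, possibly unbounded, with $H^i(Z)=0$ for $i\geq -m$.
\item[(P2)] For each $M\in \bD(X)$ and each integer $m$, there is a morphism $P\rightarrow M$ with $P$ perfect which induces isomorphisms on $H^i$ for all $i\geq -m$.
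\end{enumerate}
We call a morphism as in (P2) an \emph{$m$-approximation}. For rings it is obtained by truncating a projective resolution. For schemes, see \cite[Theorem 4.1]{LN}.

A functor from a triangulated category to the category $\Ab$ of abelian groups is \emph{cohomological} if it turns exact triangles into long exact sequences. We call a cohomological functor on $\bD(X)$ \emph{continuous} if it vanishes on $\bD(X)^{\leq -N}$ for some $N$. By d\'evissage, it suffices that it vanishes on $\Sigma^nM$ for all $n\geq N$ and all finitely generated modules, or coherent sheaves, $M$.

\begin{lem}\label{lem:approx}
The following statements hold.
\begin{enumerate}
\item The functor $M\mapsto \Hom(-, M)|_{\bP(X)}$ is fully faithful on $\bD(X)$.
\item Let $E$ and $E'$ be continuous cohomological functors on $\bD(X)$. Then each natural transformation $\alpha\colon E|_{\bP(X)}\rightarrow E'|_{\bP(X)}$ extends uniquely to $\bD(X)$.
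\end{enumerate}
\end{lem}

\begin{proof}
By (P1), a morphism from a given perfect complex to $M$ factors uniquely through any $m$-approximation with $m$ large. Hence there is a sequence $P_1\rightarrow P_2\rightarrow \cdots$ with compatible $m_n$-approximations $a_n\colon P_n\rightarrow M$, where $m_n\rightarrow\infty$. Moreover, $\Hom(-, M)|_{\bP(X)}$ is the colimit of the functors $\Hom(-, P_n)$. The natural transformations from it to $\Hom(-, N)|_{\bP(X)}$ therefore form the group $\varprojlim \Hom(P_n, N)$. This group is $\Hom(M, N)$, since $N$ is bounded. This proves (1).

For (2), the maps $E(a_n)$ are bijective for $n\gg 0$. So there is a unique map $\alpha_M$ such that $\alpha_M\circ E(a_n)=E'(a_n)\circ \alpha_{P_n}$ for all $n$. The same identity then holds for every morphism $a\colon P\rightarrow M$ with $P$ perfect, since $a$ factors through some $a_n$. For $f\colon M\rightarrow N$ we obtain
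$$\alpha_N\circ E(f)\circ E(a_n)=E'(f\circ a_n)\circ \alpha_{P_n}=E'(f)\circ \alpha_M\circ E(a_n).$$
Taking $n$ large gives the naturality.
\end{proof}

\subsection{A boundedness theorem}

We use Posner's theorem in the following form \cite[Theorem 13.6.5]{McR}: if $A$ is a prime PI ring and $S$ is the set of its nonzero central elements, then $S^{-1}A$ is simple artinian. The elements of $S$ are not zero divisors.

\begin{lem}\label{lem:inj}
Let $A$ be a left noetherian PI ring, and let $I$ be a complex of injective $A$-modules. Assume that for each two-sided ideal $\mathfrak{a}$, the complex $I[\mathfrak{a}]=\Hom_A(A/\mathfrak{a}, I)$ is exact in all sufficiently negative degrees. Then $I$ is homotopy equivalent to a bounded-below complex.
\end{lem}

\begin{proof}
After removing a contractible summand, we may assume that the cocycles $Z^n(I)$ are essential in $I^n$ for all $n$; see \cite[Appendix B]{Kr05}. This property passes to every subcomplex $J\subseteq I$. By looking at the lowest nonzero component of $J$, we obtain:
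\begin{enumerate}
\item[$(*)$] if $J$ is bounded below and $H^n(J)=0$ for $n\leq -N$, then $J^n=0$ for $n\leq -N$.
\end{enumerate}

Suppose that $I$ is not bounded below. Choose $\mathfrak{a}$ maximal such that the subcomplex $I[\mathfrak{a}]$ is not bounded below. It is a complex of injective $A/\mathfrak{a}$-modules, and it inherits our assumptions. Replacing $A$ by $A/\mathfrak{a}$, we may assume that $I[\mathfrak{b}]$ is bounded below for each nonzero ideal $\mathfrak{b}$.

The ring $A$ is now prime. Indeed, let $\mathfrak{b}\mathfrak{c}=0$ with $\mathfrak{b}$ and $\mathfrak{c}$ nonzero. For $n\ll 0$ we have $\mathfrak{c}I^n\subseteq I[\mathfrak{b}]^n=0$, and so $I^n=I[\mathfrak{c}]^n=0$, which is absurd.

Fix $N$ with $H^n(I)=0$ for $n\leq -N$, and let $z\in S$. Since $z$ acts surjectively on injective modules, we have an exact sequence of complexes
$$0\longrightarrow J_z\longrightarrow I\longrightarrow A[z^{-1}]\otimes_A I\longrightarrow 0,$$
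where $J_z$ consists of the elements killed by a power of $z$. It shows that $H^n(J_z)=0$ for $n\leq -N$. The complex $J_z$ is bounded below, because $I[Az]$ is. By $(*)$, we have $J_z^n=0$ for $n\leq -N$.

The bound $N$ does not depend on $z$. Therefore $I^n$ is a module over the simple artinian ring $S^{-1}A$ for all $n\leq -N$. For $n<-N$, the essential submodule $Z^n(I)$ is then a direct summand of $I^n$, and so the differential vanishes on $I^n$. Thus $I^n=H^n(I)=0$ for $n<-N$, a contradiction.
\end{proof}

\begin{thm}\label{thm:bound}
Let $X$ be a left noetherian PI ring or a noetherian scheme. Let $E\colon \bD(X)\rightarrow \Ab$ be a cohomological functor such that for each object $M$, we have $E(\Sigma^nM)=0$ for $n\gg 0$. Then $E$ is continuous.
\end{thm}

\begin{proof}
Write $G^+=\Hom_\ZZ(G, \mathbb{Q}/\ZZ)$ for an abelian group $G$. Let $\mathcal{T}$ be the homotopy category of injective modules, or of injective quasi-coherent sheaves. By \cite[Section 2]{Kr05}, it is compactly generated, and injective resolutions $M\rightarrow \mathbf{i}M$ identify $\bD(X)$ with its compact objects. Moreover, $\Hom_\bK(\mathbf{i}M, I)=\Hom_\bK(M, I)$ for bounded $M$ and $I\in \mathcal{T}$, where $\bK$ denotes the homotopy category. By \cite[Section 2]{Kr00}, the functor $E$ extends to a coproduct-preserving cohomological functor $\tilde{E}$ on $\mathcal{T}$. By Brown representability, $\tilde{E}(-)^+$ is represented by some $I\in \mathcal{T}$. Thus
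\begin{equation}\label{eq:I}
E(\Sigma^nM)^+\simeq \Hom_\bK(M, \Sigma^{-n}I)
\end{equation}
for each bounded complex $M$ of finitely generated modules or coherent sheaves. If $X$ is a ring, the theorem follows at once from Lemma \ref{lem:inj}.

Let $X$ be a scheme. Injective quasi-coherent sheaves on $X$ are injective $\mathcal{O}_X$-modules, and their sections over affine open sets are injective modules; see \cite[II.7]{Har}. For a coherent sheaf $M$, set $C_M=\mathcal{H}om(M, I)$. We claim that
\begin{equation}\label{eq:CM}
E(\Sigma^n P\Lotimes M)^+\simeq \Hom_{\bD_{\rm qc}(X)}(\Sigma^nP, C_M)
\end{equation}
for each perfect complex $P$. Represent $P\Lotimes M$ by a bounded complex $M'$ of coherent sheaves. For $m\gg 0$, the group $\Hom_\bK(M', \Sigma^{-n}I)$ does not change when $I$ is replaced by its brutal truncation $\sigma_{\geq -m}I$. It is then
$$\Hom_{\bD_{\rm qc}(X)}(\Sigma^nP\Lotimes M, \sigma_{\geq -m}I)\simeq \Hom_{\bD_{\rm qc}(X)}(\Sigma^nP, \sigma_{\geq -m}C_M).$$
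Now (\ref{eq:I}) and (P1) prove the claim.

Take for $P$ a compact generator of $\bD_{\rm qc}(X)$. The $t$-structure generated by $P$ is equivalent to the standard one; see \cite{Nee1}. In particular, a complex $C$ with $\Hom(\Sigma^nP, C)=0$ for $n\gg 0$ has bounded-below cohomology. By (\ref{eq:CM}), this applies to each $C_M$.

Let $U$ be an affine open set. Every finitely generated $\mathcal{O}_X(U)$-module is of the form $M(U)$ for a coherent sheaf $M$ on $X$. Hence Lemma \ref{lem:inj} applies to $I(U)$. Using a finite affine cover, we find one integer $N$ such that the cohomology sheaves of all the complexes $C_M$ vanish in degrees $\leq -N$. Finally, (\ref{eq:CM}) for $P=\mathcal{O}_X$ gives $E(\Sigma^nM)=0$ for all coherent sheaves $M$ and all $n\geq N$.
\end{proof}

The passage from functors to complexes of injectives by character duals is also used in \cite{Kos}, where the following application is obtained under a generation hypothesis.

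\begin{cor}\label{cor:sing}
Let $X$ be a left noetherian PI ring or a noetherian scheme. If $\bD(X)/\bP(X)$ has a bounded $t$-structure, then it is zero.
\end{cor}

\begin{proof}
Compose the quotient functor with the zeroth cohomology of the $t$-structure, and then with a faithful exact functor from the heart to $\Ab$. The resulting functor on $\bD(X)$ is continuous by Theorem \ref{thm:bound}, and it vanishes on $\bP(X)$. By (P2) it is zero. Hence the heart is zero.
\end{proof}

\subsection{Duality via locally-finite functors}

We work in either of the following settings. Let $\mathcal{C}$ stand for $\bD(X)$ or $\bP(X)^\op$.

\begin{enumerate}
\item[(I)] $X=A$ is a noetherian PI ring. A cohomological functor $E\colon \mathcal{C}\rightarrow \Ab$ is \emph{locally-finite} if for each object $M$ we have $E(\Sigma^nM)=0$ for $|n|\gg 0$, and each $E(\Sigma^nA)$ is finitely generated over $A$. Here $A$ acts through the endomorphisms of the module $A$, on the right if $\mathcal{C}=\bD(A)$ and on the left if $\mathcal{C}=\bP(A)^\op$.
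\item[(II)] $R$ is a commutative noetherian ring, $X$ is a Noether $R$-algebra or a proper $R$-scheme, and all functors are $R$-linear. A cohomological functor $E\colon \mathcal{C}\rightarrow R\mbox{-Mod}$ is \emph{locally-finite} if $\bigoplus_{n\in \ZZ}E(\Sigma^nM)$ is finitely generated over $R$ for each object $M$.
\end{enumerate}
In both settings, $\coho(\mathcal{C})$ denotes the category of locally-finite cohomological functors. This is the terminology of \cite{Ball, Chen}; in \cite{Nee1} the functors in (II) are called finite.

The first lemma is proved by the usual attachment of cells; compare \cite{Nee1, Kr20}.

\begin{lem}\label{lem:cell}
Let $A$ be a left noetherian ring, and let $E\colon \bP(A)^\op\rightarrow \Ab$ be a cohomological functor such that $\bigoplus_{i\in \ZZ} E(\Sigma^{i}A)$ is a finitely generated $A$-module. Then $E\simeq \Hom(-, M)|_{\bP(A)}$ for some $M\in \bD(A)$.
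\end{lem}

\begin{proof}
Set $E^i=E(\Sigma^{-i}A)$. An element of $E(P)$ induces $A$-linear maps $H^i(P)=\Hom(\Sigma^{-i}A, P)\rightarrow E^i$. By descending induction on $n$, we construct bounded complexes $P_n$ of finitely generated free modules in degrees $\geq n$, together with compatible elements $\xi_n\in E(P_n)$. We require that $\sigma_{\geq n+1}P_n=P_{n+1}$, and that $H^i(P_n)\rightarrow E^i$ is bijective for $i>n$ and surjective for $i=n$.

For $n\gg 0$ take $P_n=0$. Given $P_n$, map a finitely generated free module $Q$ onto the kernel of $H^n(P_n)\rightarrow E^n$. The resulting morphism $\Sigma^{-n}Q\rightarrow P_n$ kills $\xi_n$, so that $\xi_n$ lifts to its cone $C$. Now map a finitely generated free module $Q'$ onto $E^{n-1}$, and set $P_{n-1}=C\oplus \Sigma^{1-n}Q'$.

The union $M$ of the $P_n$ satisfies $H^i(M)\simeq E^i$, and so lies in $\bD(A)$. The elements $\xi_n$ define a natural transformation $\Hom(-, M)|_{\bP(A)}\rightarrow E$. It is invertible on all shifts of $A$, and hence on $\bP(A)$.
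\end{proof}

\begin{lem}\label{lem:perf}
Let $A$ be a noetherian PI ring and $Y\in \bD(A^\op)$. If $Y\Lotimes_A A/\mathfrak{a}$ has bounded cohomology for each two-sided ideal $\mathfrak{a}$, then $Y$ is perfect.
\end{lem}

\begin{proof}
We may assume that $Y$ is a bounded-above complex of finitely generated projective right modules. Set $T_n(M)=H^{-n}(Y\otimes_A M)$. Call an ideal $\mathfrak{a}$ \emph{good} if there is an integer $N$ such that $T_n(M)=0$ for all $n\geq N$ and all $A/\mathfrak{a}$-modules $M$. It suffices to show that the zero ideal is good. For then the cokernel of $Y^{-m-1}\rightarrow Y^{-m}$ is flat, hence projective, for $m\gg 0$.

Otherwise, choose $\mathfrak{a}$ maximal among the ideals that are not good. An ideal containing a product of two good ideals is good, so that $B=A/\mathfrak{a}$ is prime. Choose $m$ such that $\bar{Y}=Y\otimes_AB$ is exact in degrees $<-m$, and let $Z$ be the cokernel of $\bar{Y}^{-m-1}\rightarrow \bar{Y}^{-m}$. Then $T_n(M)=\Tor^B_{n-m}(Z, M)$ for all $B$-modules $M$ and all $n>m$. By Posner's theorem, $\bar{Y}^{-m}\rightarrow Z$ splits after inverting the nonzero central elements of $B$. Hence there is such an element $z$ whose action on $Z$ factors through $\bar{Y}^{-m}$. It follows that $z$ kills $T_n(M)$ for $n>m$.

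By maximality, the preimage of $zB$ in $A$ is good, say with bound $N$. The kernel and the cokernel of $z\colon M\rightarrow M$ are $B/zB$-modules. Thus both maps in $T_n(M)\rightarrow T_n(zM)\rightarrow T_n(M)$ are injective for $n\geq N$. Their composite is multiplication by $z$. We conclude that $T_n(M)=0$ for $n>\max(m, N)$. So $\mathfrak{a}$ is good, a contradiction.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:1}
In each of the settings {\rm (I)} and {\rm (II)}, there are equivalences
$$\bD(X)\stackrel{\sim}\longrightarrow \coho(\bP(X)^\op), \quad M\mapsto \Hom(-, M)|_{\bP(X)}$$
and
$$\bP(X)^\op\stackrel{\sim}\longrightarrow \coho(\bD(X)), \quad P\mapsto \Hom(P, -).$$
\end{thm}

\begin{proof}
The displayed Hom functors are locally-finite. Both assignments are fully faithful, by Lemma \ref{lem:approx}(1) and by Yoneda's Lemma. It remains to prove that they are dense. A natural transformation between $R$-linear functors is automatically $R$-linear, and for a Noether algebra the finiteness in (II) implies the one in (I). Hence it suffices to treat setting (I) and proper schemes.

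The first assignment is dense by Lemma \ref{lem:cell} for rings. For proper schemes over a noetherian ring, this is \cite[Example 0.7(i)]{Nee1}.

Let $E\in \coho(\bD(X))$, and write $P^*$ for the dual of a perfect complex $P$. Assume first that $X=A$ is a ring. The functor $Q\mapsto E(Q^*)$ on $\bP(A^\op)^\op$ is represented by some $Y\in \bD(A^\op)$. Therefore
$$E(P)\simeq \Hom(P^*, Y)\simeq H^0(Y\Lotimes_A P)$$
naturally in $P\in \bP(A)$. The functor $H^0(Y\Lotimes_A-)$ on $\bD(A)$ is clearly continuous, and $E$ is continuous by Theorem \ref{thm:bound}. By Lemma \ref{lem:approx}(2), the two functors are isomorphic on all of $\bD(A)$. In particular, $Y\Lotimes_AM$ has bounded cohomology for every finitely generated module $M$. By Lemma \ref{lem:perf}, the complex $Y$ is perfect, and so $E\simeq \Hom(Y^*, -)$.

If $X$ is a proper scheme, the same argument gives $Y\in \bD(X)$ with $E\simeq H^0(X, Y\Lotimes-)$ on $\bD(X)$. Here the latter functor is continuous by (P1) for $\mathcal{O}_X$. Evaluating at the shifts of $k(x)$ for a closed point $x$, we see that $Y_x\Lotimes k(x)$ has bounded cohomology. So the minimal free resolution of $Y_x$ is bounded, and $Y$ is perfect in a neighborhood of $x$. These neighborhoods cover $X$. Hence $Y$ is perfect and $E\simeq \Hom(Y^*, -)$.
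\end{proof}

\begin{rem}
Under its generation hypothesis, \cite[Theorem 0.4(ii)]{Nee1} also represents, by bounded-above complexes with finitely generated cohomology, those functors $E$ with finitely generated values that only satisfy $E(\Sigma^nM)=0$ for $n\ll 0$. This part does need a hypothesis.

Let $R$ be Nagata's regular domain of infinite dimension \cite[Appendix, Example~1]{Nag}. Its maximal ideals $\mathfrak{m}_i$ have heights tending to infinity, and each nonzero element lies in only finitely many of them. Set $E=\bigoplus_i\Hom(R/\mathfrak{m}_i, -)$. Any $M\in \bD(R)$ becomes a finite sum of shifts of free modules after inverting one nonzero element. So each $E(\Sigma^nM)$ is a finitely generated torsion module, and it vanishes for $n\ll 0$. Suppose that $E\simeq \Hom(Y, -)$ with $Y$ as above. Since all $\Hom(Y, \Sigma^nR)$ are torsion, $Y$ has torsion cohomology. Then $\Hom(Y, R/\mathfrak{m}_i)=0$ for almost all $i$, whereas $E(R/\mathfrak{m}_i)\neq 0$ for all $i$.
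\end{rem}

\section{Pseudo-adjoints and triangle functors}

In this section, we turn Theorem \ref{thm:1} into a duality for triangle functors. We use the pseudo-adjunctions of \cite[Section 4]{Ball} in the same way as \cite[Section 3]{Chen}. Since our settings are more general, we include the proofs.

\subsection{The $2$-categorical duality}

Fix one of the settings (I) and (II), and let $X$ and $X'$ belong to it. Consider triangle functors $F\colon \bP(X)\rightarrow \bP(X')$ and $G\colon \bD(X')\rightarrow \bD(X)$, with connecting isomorphisms $\omega^F\colon F\Sigma\rightarrow \Sigma F$ and $\omega^G\colon G\Sigma\rightarrow \Sigma G$. A \emph{pseudo-adjunction} between them is a bifunctorial isomorphism
$$\Phi\colon \Hom(FP, M)\stackrel{\sim}\longrightarrow \Hom(P, GM), \qquad P\in \bP(X),\ M\in \bD(X'),$$
such that for every $f\colon FP\rightarrow M$ we have
\begin{equation}\label{eq:shift}
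\omega^G_M\circ \Phi(\Sigma f\circ \omega^F_P)=\Sigma\Phi(f).
\end{equation}
We then call $G$ a \emph{right pseudo-adjoint} of $F$, and $F$ a \emph{left pseudo-adjoint} of $G$.

In setting (II), we call every $R$-linear triangle functor \emph{admissible}. In setting (I), with $X=A$ and $X'=B$, we call $F$ admissible if each $\Hom(FA, \Sigma^nB)$ is a finitely generated $A$-module. We call $G$ admissible if each $H^n(GB)$ is a finitely generated right $B$-module.

\begin{prop}\label{prop:adj}
The functor $F$ has a right pseudo-adjoint if and only if it is admissible. The functor $G$ has a left pseudo-adjoint if and only if it is admissible.
\end{prop}

\begin{proof}
In setting (I), a pseudo-adjunction identifies the bimodules $\Hom(FA, \Sigma^nB)$ and $H^n(GB)$. The first is finitely generated over $B$, and the second over $A$. This proves both ``only if'' parts.

Let $F$ be admissible. Then $\Hom(F-, M)$ is locally-finite for each $M$. This is clear in (II). In (I), the modules $\Hom(FA, \Sigma^nM)$ are finitely generated for perfect $M$ by d\'evissage, and then for all $M$ by (P1) and (P2). Theorem \ref{thm:1} now gives a functor $G$, an isomorphism $\Phi$, and a unique natural isomorphism $\omega^G$ satisfying (\ref{eq:shift}).

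To prove that $G$ is a triangle functor, let $M\xrightarrow{u} N\xrightarrow{v} L\xrightarrow{w} \Sigma M$ be an exact triangle. Choose an exact triangle $GM\xrightarrow{Gu} GN\xrightarrow{v'} W\xrightarrow{w'} \Sigma GM$, and choose $m$ such that $GL$ and $\Sigma GM$ lie in $\bD(X)^{\geq -m}$. By (P1) and (P2), there are $m$-approximations $a\colon P\rightarrow GM$ and $b\colon Q\rightarrow GN$, and a morphism $p$ with $Gu\circ a=b\circ p$. Complete $p$ to an exact triangle
\begin{equation}\label{eq:tri}
P\stackrel{p}\longrightarrow Q\stackrel{q}\longrightarrow U\stackrel{r}\longrightarrow \Sigma P,
\end{equation}
and complete $(a, b)$ to a morphism of triangles by $c\colon U\rightarrow W$. By the Five Lemma, $c$ is an $m$-approximation. Hence composition with $b$, and with $c$, is bijective on morphisms with target $GL$ or $\Sigma GM$.

The pair $(\Phi^{-1}(a), \Phi^{-1}(b))$ extends to a morphism of triangles by some $e\colon FU\rightarrow L$. Let $h\colon W\rightarrow GL$ satisfy $h\circ c=\Phi(e)$. Using (\ref{eq:shift}), we find
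$$h\circ v'\circ b=\Phi(e\circ Fq)=Gv\circ b, \qquad \omega^G_M\circ Gw\circ h\circ c=\Sigma a\circ r=w'\circ c.$$
Therefore $h\circ v'=Gv$ and $\omega^G_M\circ Gw\circ h=w'$. For each perfect $P'$, the functor $\Hom(P', G-)\simeq \Hom(FP', -)$ is cohomological. So $\Hom(P', h)$ is bijective by the Five Lemma, and $h$ is an isomorphism by Lemma \ref{lem:approx}(1). Thus $G$ is a triangle functor.

Now let $G$ be admissible. Then $\Hom(P, G-)$ is locally-finite for each perfect $P$; in (I), this follows by d\'evissage from the case $P=A$. The second equivalence in Theorem \ref{thm:1} gives $F$, $\Phi$ and $\omega^F$ satisfying (\ref{eq:shift}). Given an exact triangle (\ref{eq:tri}) in $\bP(X)$, choose an exact triangle $FP\xrightarrow{Fp} FQ\xrightarrow{q'} W\xrightarrow{r'} \Sigma FP$ and apply $G$ to it. The pair $(\Phi({\rm id}_{FP}), \Phi({\rm id}_{FQ}))$ extends to a morphism of triangles by some $e\colon U\rightarrow GW$. Then $h=\Phi^{-1}(e)$ satisfies $h\circ Fq=q'$ and $r'\circ h=\omega_P^F\circ Fr$. By the Five Lemma, $\Hom(h, M)$ is bijective for all $M$. Hence $h$ is an isomorphism, and $F$ is a triangle functor.
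\end{proof}

Pseudo-adjunctions can be composed. By the proposition, so can admissible functors. We thus have a strict $2$-category $\mathbb{P}$ whose objects are all $X$ in the fixed setting. Its $1$-morphisms are the admissible functors $\bP(X)\rightarrow \bP(X')$, and its $2$-morphisms are the natural transformations. Using $\bD(X)$ instead, we obtain a strict $2$-category $\mathbb{D}$. Write $\mathbb{D}^{\rm coop}$ for the result of reversing its $1$-morphisms and its $2$-morphisms.

\begin{thm}\label{thm:2}
In each of the settings {\rm (I)} and {\rm (II)}, taking right pseudo-adjoints defines a $2$-equivalence
$$\mathbb{P}\stackrel{\sim}\longrightarrow \mathbb{D}^{\rm coop}, \quad F\mapsto F^\vee.$$
It is the identity on objects, and its inverse takes left pseudo-adjoints.
\end{thm}

\begin{proof}
Let $(F, G, \Phi)$ and $(F', G', \Phi')$ be pseudo-adjunctions for the same $X$ and $X'$. By the full faithfulness in Theorem \ref{thm:1}, the condition
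$$\Phi(f\circ \alpha_P)=\beta_M\circ \Phi'(f) \quad \mbox{for all } f\colon F'P\rightarrow M$$
defines a bijection between morphisms $\alpha\colon F\rightarrow F'$ and $\beta\colon G'\rightarrow G$ of the underlying functors. We call $\alpha$ and $\beta$ mates. By (\ref{eq:shift}), we have
\begin{align*}
\Phi(\Sigma f\circ \omega_P^{F'}\circ \alpha_{\Sigma P})&=\beta_{\Sigma M}\circ (\omega_M^{G'})^{-1}\circ \Sigma\Phi'(f),\\
\Phi(\Sigma f\circ \Sigma\alpha_P\circ \omega_P^{F})&=(\omega_M^{G})^{-1}\circ \Sigma\beta_M\circ \Sigma\Phi'(f).
\end{align*}
So $\alpha$ commutes with the connecting isomorphisms if and only if $\beta$ does. Together with Proposition \ref{prop:adj}, this shows that $F\mapsto F^\vee$ is a duality between the categories of $1$-morphisms.

The mates of identities give isomorphisms $(F_2F_1)^\vee\simeq F_1^\vee F_2^\vee$ and ${\rm Id}^\vee\simeq {\rm Id}$. They are natural and coherent, since a morphism between right pseudo-adjoints is determined by its mate. We have obtained a (non-strict) $2$-functor which is bijective on objects and an equivalence on all Hom categories, as required.
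\end{proof}

\subsection{Restricting and extending functors}

The next result needs no finiteness assumption on the functors.

\begin{prop}\label{prop:res}
Let $X$ be a left noetherian PI ring or a noetherian scheme, and let $X'$ be a left noetherian ring or a noetherian scheme. Let $G, G'\colon \bD(X)\rightarrow \bD(X')$ be triangle functors. Then each natural transformation $\alpha\colon G|_{\bP(X)}\rightarrow G'|_{\bP(X)}$ extends uniquely to $\bD(X)$. In particular, $G\simeq G'$ if their restrictions are isomorphic.
\end{prop}

\begin{proof}
For $Q\in \bP(X')$, the functors $\Hom(Q, G-)$ and $\Hom(Q, G'-)$ are continuous by (P1) and Theorem \ref{thm:bound}. By Lemma \ref{lem:approx}(2), the transformation $\Hom(Q, \alpha)$ extends uniquely. By uniqueness, the extensions are natural in $Q$. Lemma \ref{lem:approx}(1) for $X'$ then gives a unique extension of $\alpha$. The two resulting transformations $G\Sigma\rightarrow \Sigma G'$ agree on $\bP(X)$, and so they agree everywhere by the same argument.
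\end{proof}

We obtain the following generalization of the criterion in \cite[Proposition 3.4]{Chen}.

\begin{cor}
In each of the settings {\rm (I)} and {\rm (II)}, a triangle functor $F\colon \bP(X)\rightarrow \bP(X')$ is isomorphic to the restriction of an admissible functor $G\colon \bD(X)\rightarrow \bD(X')$ if and only if $F$ has a left adjoint. Such a functor $G$ is unique up to isomorphism.
\end{cor}

\begin{proof}
If $G$ exists, its left pseudo-adjoint is left adjoint to $F$. Conversely, let $F_1$ be left adjoint to $F$. It is a triangle functor in such a way that the adjunction satisfies (\ref{eq:shift}). It is admissible, since in (I) we have $\Hom(F_1B, \Sigma^nA)\simeq H^n(FA)$. For perfect $P$ and $Q$, the isomorphisms
$$\Hom(Q, FP)\simeq \Hom(F_1Q, P)\simeq \Hom(Q, F_1^\vee P)$$
are compatible with $\Sigma$. By Lemma \ref{lem:approx}(1), the restriction of $F_1^\vee$ is isomorphic to $F$. The uniqueness follows from Proposition \ref{prop:res}.
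\end{proof}

\section{A noetherian domain without duality}

In this section, we prove Theorem C. We first build a commutative ring with infinitely many nodes, by the method of Hochster \cite{Hoch}. We then enlarge it to an order in a division ring, over which the nodes are linked in an infinite chain. Walking along this chain, in the manner of Green's walk around a Brauer tree \cite{Gre}, gives an acyclic complex of flat modules. A module of finite length sees only finitely many of its terms.

Throughout, $k$ is any field, and ``almost all'' means all but finitely many.

\subsection{A commutative ring with nodes}

Let $\Gamma$ be the direct sum of groups of order two with generators $\gamma_1, \gamma_2, \dots$, written multiplicatively. Let $\Gamma_n$ be generated by $\gamma_1, \dots, \gamma_n$. Enumerate the sets $\Gamma_n\setminus \Gamma_{n-1}$, $n\geq 1$, as $\Delta_i$, $i\in \ZZ$. They are finite, nonempty and disjoint, and each $\gamma\in \Gamma$ satisfies $\gamma\Delta_i=\Delta_i$ for almost all $i$.

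A \emph{branch} is an element $b=(i, \delta)$ of $\ZZ\times \Gamma$, and $i$ is its \emph{level}. The group $\Gamma$ acts freely on the branches by $\gamma(i, \delta)=(i, \gamma\delta)$. The \emph{label} of a branch is
$$\ell(i, \delta)=\begin{cases} 1 & \mbox{if } \delta\in \Delta_{i-1},\\ 2 & \mbox{if } \delta\in \Delta_i,\\ 3 & \mbox{otherwise.}\end{cases}$$
A \emph{node of type $i$} is a set $\{(i, \delta), (i+1, \delta)\}$ with $\delta\in \Delta_i$. Its branches have labels $2$ and $1$. A \emph{point} is a node, or a set $\{b\}$ with $\ell(b)=3$. The points form a partition of the set of branches.

A point $p$ is \emph{$\gamma$-regular} if $\ell(\gamma b)=\ell(b)$ for $b\in p$. For a node as above, this condition holds at one branch if and only if it holds at the other, since at both it says that $\gamma\delta\in \Delta_i$. If $p$ is $\gamma$-regular, then $\gamma p$ is a $\gamma$-regular point, of the same type in the case of a node. For a fixed $\gamma$, almost all points are $\gamma$-regular.

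Let $L$ be the field of rational functions over $k$ in variables $z_b$, one for each branch, and further variables $y_1, y_2, \dots$. The group $\Gamma$ acts on $L$ by $\gamma(z_b)=z_{\gamma b}$ and $\gamma(y_n)=y_n$. Let $v_b$ be the $z_b$-adic valuation and $\mathcal{O}_b$ its valuation ring. We identify the residue field with the subfield $\kappa_b$ of $L$ generated by the variables other than $z_b$.

For a point $p$, set $t_p=\prod_{b\in p}z_b$ and $\tilde{C}_p=\bigcap_{b\in p}\mathcal{O}_b$. The latter is a semilocal principal ideal domain with radical $\mathfrak{m}_p=t_p\tilde{C}_p$. If $p=\{b\}$, set $C_p=\mathcal{O}_b$. If $p=\{b, b'\}$ is a node, interchanging $z_b$ and $z_{b'}$ gives an isomorphism $\kappa_b\simeq \kappa_{b'}$. We let $C_p$ consist of those $f\in \tilde{C}_p$ whose two residues correspond under it.

In both cases $\tilde{C}_p$ is finite over $C_p$, and $C_p$ is a noetherian local domain of dimension one with maximal ideal $\mathfrak{m}_p$. If $p$ is $\gamma$-regular, then $\gamma(C_p)=C_{\gamma p}$. A nonzero element of $L$ which involves no $z_b$ with $b\in p$ is a unit of $C_p$. In particular, each nonzero element of $L$ is a unit of $C_p$ for almost all $p$.

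Set $C=\bigcap_pC_p$. It contains each $t_p$, and $t_p$ is a unit of $C_q$ for $q\neq p$.

\begin{lem}\label{lem:C}
The following statements hold.
\begin{enumerate}
\item Let $J_q\subseteq L$ be nonzero $C_q$-submodules, with $J_q=C_q$ for almost all points $q$. Then the localization of $\bigcap_qJ_q$ at $C\cap \mathfrak{m}_p$ is $J_p$.
\item The ring $C$ is a noetherian domain of dimension one with fraction field $L$. Its maximal ideals are the ideals $C\cap \mathfrak{m}_p=\sqrt{t_pC}$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $f\in J_p$ lies in almost all $J_q$. For each of the remaining $q$, multiply it by a large power of $t_q$. The product lies in $\bigcap_qJ_q$. This proves (1). In particular, $C_p$ is the localization of $C$ at $\mathfrak{p}=C\cap \mathfrak{m}_p$.

If $f\in \mathfrak{p}$, then $f^2/t_p\in C$. Thus $\mathfrak{p}=\sqrt{t_pC}$. Let $f\in C\setminus \mathfrak{p}$. Let $s$ be the product of the $t_q$ over those $q\neq p$ such that $f$ involves a variable belonging to $q$ and is a unit of $C_q$. Then $f+t_ps$ is a unit of every $C_q$, and hence of $C$. Therefore $\mathfrak{p}$ is maximal.

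As in (1), each nonzero $c\in C$ divides a product of elements $t_p$. So there are no other nonzero primes. Finally, $C/cC$ embeds in the finite product of the nonzero $C_p/cC_p$, and so has finite length. Hence $C$ is noetherian.
\end{proof}

Consequently, a torsion $C$-module $N$ is the direct sum of its localizations $N_p$, and $N_p$ consists of the elements killed by a power of $t_p$.

\subsection{The noncommutative ring}

Consider the crossed product $D=\bigoplus_{\gamma\in \Gamma}Lu_\gamma$. It is generated by $L$ and commuting elements $u_1, u_2, \dots$, subject to
$$u_nf=\gamma_n(f)u_n, \qquad u_n^2=y_n.$$
Here $u_\gamma$ is the product of those $u_n$ for which $\gamma_n$ occurs in $\gamma$. Then $u_\gamma u_{\gamma'}$ equals $u_{\gamma\gamma'}$ times a monomial in the $y_n$, which is a unit of $C$.

The ring $D$ is a division ring. Indeed, let $L_n\subseteq L$ be the subfield generated by the variables other than $y_1, \dots, y_n$. The skew polynomial ring $L_n[u_1, \dots, u_n]$ is a domain. Inverting the nonzero $\Gamma_n$-invariant elements of $L_n[y_1, \dots, y_n]$, which are central in it, gives $\bigoplus_{\gamma\in \Gamma_n}Lu_\gamma$. This is a domain of finite dimension over $L$, and hence a division ring. The union of these rings is $D$.

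For branches $b$ and $b'$, set $e(b, b')=1$ if $\ell(b)>\ell(b')$, and $e(b, b')=0$ otherwise. Define
$$A_{\gamma, p}=\begin{cases} C_p & \mbox{if $p$ is $\gamma$-regular},\\ \{f\in L \mid v_b(f)\geq e(b, \gamma b) \mbox{ for all } b\in p\} & \mbox{otherwise.}\end{cases}$$
Finally, set
$$A_\gamma=\bigcap_pA_{\gamma, p} \quad \mbox{and} \quad A=\bigoplus_{\gamma\in \Gamma}A_\gamma u_\gamma\subseteq D.$$
The summand for the neutral element of $\Gamma$ is $C$. By Lemma \ref{lem:C}(1), the localization of $A_\gamma$ at $p$ is $A_{\gamma, p}$.

We check that $A$ is a subring. Let $f\in A_\gamma$ and $g\in A_{\gamma'}$. We need $h=f\gamma(g)$ to lie in $A_{\gamma\gamma', p}$ for each $p$. For every branch $b$ we have
$$v_b(h)=v_b(f)+v_{\gamma b}(g)\geq e(b, \gamma b)+e(\gamma b, \gamma\gamma'b)\geq e(b, \gamma\gamma'b).$$
This suffices if $p$ is not $\gamma\gamma'$-regular. If $p$ is $\gamma\gamma'$-regular, there are two cases.
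\begin{enumerate}
\item[(a)] The point $p$ is $\gamma$-regular. Then $\gamma p$ is $\gamma'$-regular, and both $f$ and $\gamma(g)$ lie in $C_p$.
\item[(b)] The point $p$ is not $\gamma$-regular. Then $e(b, \gamma b)+e(\gamma b, \gamma\gamma'b)=1$ for all $b\in p$, and so $h\in \mathfrak{m}_p$.
\end{enumerate}
In both cases $h\in C_p$, as required.

\begin{lem}\label{lem:A}
The following statements hold.
\begin{enumerate}
\item Let $0\neq c\in C$. Then $A/Ac$ is a torsion $C$-module, and each $(A/Ac)_p$ has finite length over $C_p$. There is a finite set $I_c\subseteq \ZZ$ such that $(A/Ac)_p=0$ unless $p$ has a branch with level in $I_c$.
\item Each nonzero left ideal of $A$ meets $C\setminus\{0\}$ and has finite colength.
\item The domain $A$ is left and right noetherian.
\end{enumerate}
\end{lem}

\begin{proof}
As a left $C$-module, $A/Ac$ is the direct sum of the torsion modules $A_\gamma/A_\gamma\gamma(c)$. Hence
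$$(A/Ac)_p=\bigoplus_{\gamma\in \Gamma} A_{\gamma, p}/A_{\gamma, p}\gamma(c).$$
Each summand has finite length. It vanishes if $v_{\gamma b}(c)=0$ for all $b\in p$. Indeed, $\gamma(c)$ is then a unit of $\tilde{C}_p$, and even of $C_p$ when $p$ is $\gamma$-regular. Only finitely many branches $b'$ satisfy $v_{b'}(c)\neq 0$, and $\Gamma$ acts freely. So only finitely many summands are nonzero. Taking for $I_c$ the set of levels of these branches $b'$, we obtain (1).

For (2), let $0\neq a\in A$ and write $a^{-1}=\sum f_\gamma u_\gamma$ in $D$. Choose a nonzero $c\in C$ with $cf_\gamma\in A_\gamma$ for all $\gamma$. Then $c=(ca^{-1})a\in Aa$. It remains to show that $A/Ac$ has finite length.

Let $N$ be an $A$-module which is torsion over $C$, and let $p$ be $\gamma$-regular. Choose $f, g\in A_\gamma$ which are units of $C_p$ and of $C_{\gamma p}$, respectively. Since $fu_\gamma t_{\gamma p}=t_pfu_\gamma$, multiplication by $fu_\gamma$ maps $N_{\gamma p}$ into $N_p$. This map is injective, because the element $gu_\gamma fu_\gamma$ of $C$ is a unit of $C_{\gamma p}$. Thus $N_{\gamma p}\neq 0$ implies $N_p\neq 0$.

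For each level in $I_c$ and each of the three labels, choose a point having a branch with this level and label. Let $\Omega$ be the finite set of chosen points. Any point having a branch with level in $I_c$ is of the form $\gamma p$, where $p\in \Omega$ is $\gamma$-regular. Hence every nonzero subquotient $N$ of the $A$-module $A/Ac$ satisfies $N_p\neq 0$ for some $p\in \Omega$. The length of $A/Ac$ is therefore at most the sum of the lengths of the modules $(A/Ac)_p$ for $p\in \Omega$. This proves (2), and shows that $A$ is left noetherian.

The anti-automorphism $fu_\gamma\mapsto \gamma(f)u_\gamma$ of $D$ carries $A$ to the ring defined in the same way, with $e(b, \gamma b)$ replaced by $e(\gamma b, b)$. The proofs of (1) and (2) apply to that ring without change. So $A$ is also right noetherian.
\end{proof}

\subsection{A functor vanishing on perfect complexes}

For each $i\in \ZZ$, fix a node $p_i=\{b_i, b_i'\}$ of type $i$, where $b_i$ has level $i$ and $b_i'$ has level $i+1$. Let $\hat{C}_{p_i}$ be the completion of $C_{p_i}$, and consider the right $A$-module
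$$W_i=\hat{C}_{p_i}\otimes_CA.$$
It is flat, since $W_i\otimes_A-=\hat{C}_{p_i}\otimes_C-$. If an $A$-module $N$ is torsion over $C$, then
\begin{equation}\label{eq:W}
W_i\otimes_AN\simeq N_{p_i}.
\end{equation}

\begin{lem}\label{lem:W}
There are an extension field $\kappa$ of $k$ and an acyclic complex of $\kappa$-$A$-bimodules
$$W=(\cdots \longrightarrow W_{i+1}\longrightarrow W_i\longrightarrow W_{i-1}\longrightarrow \cdots),$$
where $\kappa$ acts on $W_i$ through a coefficient field of $\hat{C}_{p_i}$.
\end{lem}

\begin{proof}
For a branch $b$, let $L_b=\kappa_b((z_b))$ be the completion of $L$. Consider the right $D$-module $V_b=L_b\otimes_LD=\bigoplus_\gamma L_bu_\gamma$ and its subgroup
$$\Lambda_b=\Big\{\sum x_\gamma u_\gamma \;\Big|\; v_b(x_\gamma)\geq 1 \mbox{ if } \ell(\gamma b)=1, \mbox{ and } v_b(x_\gamma)\geq 0 \mbox{ otherwise}\Big\}.$$
For $\delta\in \Gamma$, the formula $x\otimes d\mapsto \delta(x)\otimes u_\delta d$ defines an isomorphism $V_b\rightarrow V_{\delta b}$ of right $D$-modules. It carries $\Lambda_b$ onto $\Lambda_{\delta b}$, and it is semilinear with respect to $\delta\colon \kappa_b\rightarrow \kappa_{\delta b}$.

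Write $p=p_i$, $b=b_i$ and $b'=b_i'$. The completion of $\tilde{C}_p$ is $\kappa_b[[z_b]]\times \kappa_{b'}[[z_{b'}]]$, and $\hat{C}_p$ consists of the pairs with corresponding constant terms. By flatness, $W_i$ is an $A$-submodule of $\hat{C}_p\otimes_CD=V_b\oplus V_{b'}$. Its coefficients at $u_\gamma$ are as follows.
\begin{enumerate}
\item[(i)] If $p$ is $\gamma$-regular, then $\ell(\gamma b)=2$ and $\ell(\gamma b')=1$, and the coefficients form $\hat{C}_p$.
\item[(ii)] Otherwise $\ell(\gamma b')\neq 1$, and the coefficients are the pairs $(x, x')$ with $v_b(x)\geq e(b, \gamma b)$ and $v_{b'}(x')\geq 0$. Here $e(b, \gamma b)=1$ precisely when $\ell(\gamma b)=1$.
\end{enumerate}
The projection to $V_b$ therefore gives an exact sequence of right $A$-modules
$$0\longrightarrow \Lambda_{b_i'}\longrightarrow W_i\longrightarrow \Lambda_{b_i}\longrightarrow 0.$$
The branches $b_{i+1}$ and $b_i'$ have the same level, so that $\Lambda_{b_{i+1}}\simeq \Lambda_{b_i'}$. Splicing these sequences gives $W$.

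The chain of isomorphisms $\cdots\simeq \kappa_{b_i}\simeq \kappa_{b_i'}\simeq \kappa_{b_{i+1}}\simeq \cdots$ identifies all these fields with one field $\kappa$. We let it act on $W_i$ through the constant pairs in $\hat{C}_{p_i}$. Then the differentials are $\kappa$-linear.
\end{proof}

\begin{thm}\label{thm:3}
The complex $W$ defines a nonzero triangle functor
$$\Theta=W\otimes_A-\colon \bD(A)\longrightarrow \bD(\kappa)$$
which vanishes on $\bP(A)$. The cohomological functor $H^0\Theta$ is locally-finite in the sense of {\rm (I)}, but it is neither continuous nor of the form $\Hom(P, -)$ with $P$ perfect. The functor $\Theta$ is admissible in the sense of {\rm (I)}, but it has no left pseudo-adjoint.
\end{thm}

\begin{proof}
Since $W$ consists of flat modules, $W\otimes_A-$ preserves the acyclicity of bounded complexes. So it defines a triangle functor $\Theta$ from $\bD(A)$ to the derived category of all $\kappa$-vector spaces. Since $W$ is acyclic, $\Theta$ vanishes on $\bP(A)$.

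Let $N$ be a finitely generated $A$-module. A maximal linearly independent subset of a finite generating set spans a free submodule $N'$. By Lemma \ref{lem:A}(2), the module $N/N'$ is a quotient of a finite sum of modules $A/Ac$ with $0\neq c\in C$. By Lemma \ref{lem:A}(1) and (\ref{eq:W}), the complex $W\otimes_A(N/N')$ is bounded, with finite dimensional components. As $\Theta(N)\simeq \Theta(N/N')$, the functor $\Theta$ takes values in $\bD(\kappa)$.

To see that $\Theta\neq 0$, let $J$ consist of those $\sum f_\gamma u_\gamma\in A$ such that $f_\gamma\in \mathfrak{m}_p$ whenever $p$ is a $\gamma$-regular node of type $0$. The cases (a) and (b) above show that $J$ is a left ideal. Let $t$ be the product of the $t_p$ over the finitely many nodes of type $0$. Then $tA\subseteq J$, so that $(A/J)_{p_i}=0$ for $i\neq 0$. On the other hand, $J\cap C\subseteq \mathfrak{m}_{p_0}$, so that $(A/J)_{p_0}\neq 0$. By (\ref{eq:W}), the complex $W\otimes_A(A/J)$ has exactly one nonzero component. Hence $\Theta(A/J)\neq 0$.

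Since $\Theta(A)=0$ and $\Theta$ has bounded values, $H^0\Theta$ is locally-finite and $\Theta$ is admissible. The functor $H^0\Theta$ is nonzero and vanishes on $\bP(A)$. By (P2), it is not continuous. If it were isomorphic to $\Hom(P, -)$ with $P$ perfect, then $\Hom(P, P)=0$, and so $H^0\Theta=0$. Finally, a left pseudo-adjoint $F$ of $\Theta$ would give $H^0\Theta\simeq \Hom(F\kappa, -)$, which we have just excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki} {\sc K. Aoki}, {\em Quasiexcellence implies strong generation}, J. Reine Angew. Math. {\bf 780} (2021), 133--138.

\bibitem{Ball} {\sc M.R. Ballard}, {\em Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. {\bf 227} (2011), 895--919.

\bibitem{BV} {\sc A.I. Bondal, and M. Van den Bergh}, {\em Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. {\bf 3} (2003), 1--36.

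\bibitem{Chen} {\sc X.W. Chen}, {\em Representability and autoequivalence groups}, arXiv:1810.00332, 2018.

\bibitem{Gre} {\sc J.A. Green}, {\em Walking around the Brauer tree}, J. Austral. Math. Soc. {\bf 17} (1974), 197--213.

\bibitem{Har} {\sc R. Hartshorne}, Residues and Duality, Lecture Notes in Math. {\bf 20}, Springer, 1966.

\bibitem{Hoch} {\sc M. Hochster}, {\em Non-openness of loci in noetherian rings}, Duke Math. J. {\bf 40} (1973), 215--219.

\bibitem{Kos} {\sc P. Kostas}, {\em Finitistic dimension via modules over the singularity category}, arXiv:2608.15482, 2026.

\bibitem{Kr00} {\sc H. Krause}, {\em Smashing subcategories and the telescope conjecture--an algebraic approach}, Invent. Math. {\bf 139} (2000), 99--133.

\bibitem{Kr05} {\sc H. Krause}, {\em The stable derived category of a noetherian scheme}, Compos. Math. {\bf 141} (2005), 1128--1162.

\bibitem{Kr20} {\sc H. Krause}, {\em Completing perfect complexes}, with appendices by T. Barthel and B. Keller, Math. Z. {\bf 296} (2020), 1387--1427.

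\bibitem{LN} {\sc J. Lipman, and A. Neeman}, {\em Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. {\bf 51} (2007), 209--236.

\bibitem{MR} {\sc K. Manali Rahul}, {\em Representability theorems via metric techniques}, arXiv:2504.11768, 2025.

\bibitem{McR} {\sc J.C. McConnell, and J.C. Robson}, Noncommutative Noetherian Rings, Grad. Stud. Math. {\bf 30}, Amer. Math. Soc., 2001.

\bibitem{Nag} {\sc M. Nagata}, Local Rings, Interscience, 1962.

\bibitem{Nee1} {\sc A. Neeman}, {\em Triangulated categories with a single compact generator, and two Brown representability theorems}, arXiv:1804.02240.

\bibitem{Nee2} {\sc A. Neeman}, {\em The categories $\mathcal{T}^c$ and $\mathcal{T}^b_c$ determine each other}, arXiv:1806.06471.

\bibitem{Ros} {\sc G. Rossanigo}, {\em Kernel theorems for rigidly-compactly generated $\infty$-categories}, arXiv:2606.10553, 2026.

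\bibitem{Rou} {\sc R. Rouquier}, {\em Dimensions of triangulated categories}, J. K-Theory {\bf 1} (2008), 193--256.

\end{thebibliography}

\end{document}
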